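\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ol}{\overline}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\defi}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cornerthm}{Corner Sum Inequality}
\theoremstyle{definition}
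\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Diagonal F-thresholds in arbitrary rank]{Diagonal F-thresholds for minors and Pfaffians of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonal $F$-threshold of every generic, symmetric and Pfaffian determinantal ring, in every positive characteristic. This extends to all ranks the results of Betti, Raicu, Romeo and Singh on maximal minors and Pfaffians. We also find the exact socle degree modulo each Frobenius power of the maximal ideal, except for one family of symmetric rings in characteristic two, where we find it up to a bounded error. The main tool is a discrete minimum principle for highest weight vectors in truncated polynomial rings. For symmetric matrices we combine it with the Steinberg module in odd characteristic, and with a comparison to Pfaffian rings in characteristic two.
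\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical theorem of Flanders \cite{Fla} says that a linear space of $m\times n$ matrices of rank at most $r$, with $m\geq n$, has dimension at most $mr$. In characteristic $p>0$ there is an infinitesimal form of this question. One intersects the variety of matrices of rank at most $r$ with a Frobenius neighborhood of the origin, and asks for the largest degree of a nonzero function on the intersection. The growth of this degree is measured by an \defi{$F$-threshold}. These invariants were introduced in \cite{MTW,HMTW} and shown to exist in general in \cite{DSNP}. We compute this threshold for the three classical families of determinantal rings, with no restriction on the rank or on the characteristic.

Let $\kk$ be a field of characteristic $p>0$, and let $R$ be a standard graded $\kk$-algebra with maximal homogeneous ideal $\m$. For $q=p^s$, $s\geq1$, let $\m^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\m$. The \defi{socle degree} of $R/\m^{[q]}$ and the \defi{diagonal $F$-threshold} of $R$ are
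\[
v_R(q)=\max\{d:(R/\m^{[q]})_d\neq0\},\qquad c(R)=\lim_{q\to\infty}\frac{v_R(q)}{q}.
\]

\begin{mainthm}
Let $S=\kk[x_{ij}]$ be the polynomial ring in the entries of a matrix $X=(x_{ij})$, and let $r\geq1$.
\begin{enumerate}
\item Let $X$ be a generic $m\times n$ matrix, $m\geq n>r$, and let $R$ be the quotient of $S$ by the minors of size $r+1$. Then
\[c(R)=mr\qquad\text{and}\qquad v_R(q)=mr(q-1).\]
\item Let $X$ be a generic symmetric $n\times n$ matrix, $n>r$, and let $R$ be the quotient of $S$ by the minors of size $r+1$. Then
\[c(R)=\frac{r(n+1)}2\qquad\text{and}\qquad v_R(q)=\frac{r(n+1)}2\,(q-1)+\epsilon(q).\]
Here $\epsilon(q)=0$ if $p>2$. If $p=2$, then $\epsilon(q)=r/2$ for $n-r$ odd, and $0\leq\epsilon(q)\leq r/2$ for $n-r$ even.
\item Let $X$ be a generic skew-symmetric $n\times n$ matrix, $n\geq2r+2$, and let $R$ be the quotient of $S$ by the Pfaffians of size $2r+2$. Then
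\[c(R)=nr\qquad\text{and}\qquad v_R(q)=nr(q-1).\]
\end{enumerate}
\end{mainthm}

The closest earlier work is that of Betti, Raicu, Romeo and Singh \cite{BRRS}, who found $c(R)$ for $r=n-1$ in cases (1) and (2), and for $n=2r+2$ in case (3). Case (1) solves the general problem posed in the introduction of \cite{BMRS}, where the bounds recorded for minors of arbitrary size are $mr\leq c(R)\leq r(m+n-r)$. For $r=1$ the rings in (1) and (2) are toric and are covered by \cite{Hir,CM}, while the ring in (3) is the Pl\"ucker ring whose Frobenius pushforwards are studied in \cite{RSV}. The formula for $v_R(q)$ in (2) is new even for the symmetric determinant when $p>2$, where it shows that the lower bound in \cite[Section~5.3]{BRRS} is exact. Comparing with the known $a$-invariants \cite{BH,CSV}, we see that the general bound $c(R)\geq-a(R)$ of \cite{DSNB} is an equality except in case (2) with $n-r$ odd, where the difference is $r/2$. The only quantity that we leave undetermined is $\epsilon(q)$ when $p=2$ and $n-r$ is even; it does not affect $c(R)$.

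The upper bounds in \cite{BRRS} rest on cohomology vanishing on flag varieties. We take a different route. It suffices to treat $q=p$, and then the dual of $R/\m^{[p]}$ is a subrepresentation of a truncated polynomial ring. We show that a highest weight vector of large degree has a leading monomial divisible by a long antidiagonal, which prevents it from annihilating the minors. This is close in spirit to Meshulam's proof of Flanders' theorem \cite{Mes}. For generic square matrices the key statement is as follows; the monomial order is defined in Section~\ref{subsec:setup}.

\begin{cornerthm}
Let $k\geq0$ be an integer and let $0\leq\eta\leq2(p-1)$. Let $\psi$ be a highest weight vector for $\GL_n\times\GL_n$ in $\kk[y_{ij}]/\langle y_{ij}^p\rangle$, of degree at least $n\big((k+1)(p-1)-\eta\big)$, with leading monomial $\prod y_{ij}^{a_{ij}}$. Then
\[\sum_{i'\leq i,\ j'\leq j}a_{i'j'}\ \geq\ (p-1)ij-\eta\qquad\text{whenever }1\leq i,j\leq n\text{ and }i+j=k+2.\]
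\end{cornerthm}

\begin{example}
The inequality is sharp. For $k=0$ and an integer $\eta\leq p-1$, equality holds for $\psi=\det(y_{ij})^{p-1-\eta}$. For $k<n$ and $\eta=p-1$, it holds at $(i,j)=(k+1,1)$ when $\psi$ is the product of the $(p-1)$-st powers of the variables in the first $k$ rows.
\end{example}

The symmetric and skew-symmetric versions are given in Theorem~\ref{thm:corner}. They yield cases (1) and (3) quickly, but case (2) needs more. For $p>2$ we use the inequality to reduce to modules of covariants of the orthogonal group. The use of the Steinberg module together with good filtrations in this step follows Hashimoto \cite{Has}, and filtering by truncated symmetric powers is an idea found in \cite{RSV}. For $p=2$ we adjoin square roots of the diagonal entries and obtain a Pfaffian ring. Related appearances of Pfaffians in the orthogonal invariant theory of characteristic two can be found in \cite{DF}.

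\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:corner} proves the Corner Sum Inequality in its three forms. Cases (1), (2) and (3) of the Main Theorem are proved in Sections~\ref{sec:generic}, \ref{sec:symm} and \ref{sec:pfaff}. Section~\ref{sec:pfaff} does not depend on Section~\ref{sec:symm}, and is used there only when $p=2$.

\section{Preliminaries}\label{sec:prelim}

Socle degrees are unchanged by field extension, so we assume that $\kk$ is algebraically closed. Throughout, we write
\[\kappa=p-1.\]
Skew-symmetric matrices have zero diagonal in all characteristics. The rings in the Main Theorem are normal domains \cite{BV,Kut,KL}.

\subsection{Socle degrees}

Let $B$ be a finitely generated positively graded $\kk$-algebra with maximal homogeneous ideal $\mathfrak n$, and let $B^q$ be its subring of $q$-th powers. By Nakayama's lemma, the top degree of $B/\mathfrak n^{[q]}$ is the largest degree of a minimal generator of $B$ as a $B^q$-module.

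\begin{lemma}\label{lem:iterate}
If $B/\mathfrak n^{[p]}$ vanishes in degrees $>w(p-1)$, then $B/\mathfrak n^{[q]}$ vanishes in degrees $>w(q-1)$ for all $q=p^s$.
\end{lemma}

\begin{proof}
The ring $B^{p^i}$ is generated over $B^{p^{i+1}}$ in degrees $\leq p^iw(p-1)$. Add these bounds for $0\leq i<s$.
\end{proof}

\subsection{Weight vectors for $\SL_2$}

Write $u^+(t)=\sum t^le^{(l)}$ and $u^-(t)=\sum t^lf^{(l)}$ for the actions of the upper and lower unitriangular matrices on a rational $\SL_2$-module. For a weight vector $b\neq0$ put
\[\varepsilon(b)=\max\{l:e^{(l)}b\neq0\},\qquad\varphi(b)=\max\{l:f^{(l)}b\neq0\}.\]

\begin{lemma}\label{lem:sl2}
If $b$ has weight $\mu$, then $\varphi(b)-\varepsilon(b)=\mu$.
\end{lemma}

\begin{proof}
Let $\dot s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The identity $u^+(t)=u^-(t^{-1})\,\dot s\operatorname{diag}(t^{-1},t)\,u^-(t^{-1})$ gives
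\[\sum_lt^le^{(l)}b=u^-(t^{-1})\,\dot s\sum_lt^{l-\mu}f^{(l)}b.\]
Compare the highest powers of $t$ on the two sides.
\end{proof}

\subsection{Good filtrations \cite{Jan}}\label{subsec:good}

This subsection and the next are needed only in Section~\ref{subsec:odd}. A module for a connected reductive group is \defi{good} if it is filtered by dual Weyl modules $\nabla(\lambda)$. For graded modules this is understood degree by degree. We use the following facts from \cite[Chapters II.4 and II.E]{Jan}.
\begin{itemize}
\item Good modules have no higher cohomology, and $X$ is good if and only if $H^1(X\oo\nabla(\lambda))=0$ for all $\lambda$.
\item Goodness is preserved by direct summands, tensor products and restriction to Levi subgroups. A module with a finite left resolution by good modules is good.
\item Each finite dimensional good module has a finite left resolution by tilting modules, that is, by good modules with good duals.
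\end{itemize}
Let $\dim U=r$ and $\rho=(r-1,\dots,1,0)$. The \defi{Steinberg module} of $\GL(U)$ is $\St=\nabla(\kappa\rho)$. Writing $X^{(1)}$ for the Frobenius twist, we have \cite[II.2.5, II.3.18--19]{Jan}
\begin{equation}\label{eq:St}
\St^\vee\simeq\St\oo\det\nolimits^{-(r-1)\kappa},\qquad\St\oo\nabla(\mu)^{(1)}\simeq\nabla(\kappa\rho+p\mu).
\end{equation}
By the Cauchy filtration, if $\dim F\geq r$ and $\lambda$ has at most $r$ parts, then the $\GL(F)$-highest weight vectors of weight $\lambda$ in $\Sym(F\oo U)$, together with zero, form the $\GL(U)$-module $\nabla(\lambda)$.

\subsection{The orthogonal group \cite{Bru,Wey}}\label{subsec:orth}

Assume $p>2$, give $U=\kk^r$ the standard quadratic form, and put $\OO=\OO(U)$ and $H=\SO(U)$. Good $\GL(U)$-modules restrict to good $H$-modules \cite{Bru}. In particular, tensor products of exterior powers of $U$ are tilting $H$-modules. Every indecomposable tilting $H$-module is a summand of such a product, since every dominant weight is a maximal weight of one.

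An $\OO$-module is called good if it is good over $H$. The irreducible characters $\chi_\lambda$ of the compact group $\OO_r(\mathbb R)$ are indexed by the partitions $\lambda$ whose first two columns satisfy $\lambda_1'+\lambda_2'\leq r$. To each corresponds a dual Weyl module $\nabla_\OO(\lambda)$, whose restriction to $H$ is a dual Weyl module or a sum of two conjugate ones. Since $[\OO:H]=2$ is invertible in $\kk$, a finite dimensional good $\OO$-module $X$ is filtered by the $\nabla_\OO(\lambda)$ and has $H^1(\OO,X)=0$. If $\chi_X$ is the corresponding sum of the $\chi_\lambda$, then
\begin{equation}\label{eq:invariants}
\dim X^\OO=\int_{\OO_r(\mathbb R)}\chi_X(g)\,dg.
\end{equation}
The character $\chi_\lambda$ occurs in the $\GL(U)$-module $\nabla(\lambda)$, and its highest weight is maximal there. Hence there is a surjection $\nabla(\lambda)\to\nabla_\OO(\lambda)$ with good kernel.

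The function $\chi_X$ is determined by the weights of $X$ for the diagonalizable subgroups
\[\mathbb T_\ell=(\SO_2)^\ell\times\{\pm1\}^{r-2\ell},\qquad0\leq\ell\leq r/2.\]
We write such a weight as $(\nu,\theta)\in\mathbb Z^\ell\times\{0,1\}^{r-2\ell}$ and call $\sum|\nu_i|+\sum\theta_i$ its \defi{norm}. For $\ell=\min(\lambda_1',r-\lambda_1')$, a highest weight vector of $\nabla_\OO(\lambda)$ has a $\mathbb T_\ell$-weight of norm $|\lambda|$.

\section{Highest weight vectors in truncated polynomial rings}\label{sec:corner}

In this section we prove the Corner Sum Inequality. Invariance under each simple root subgroup gives local inequalities for the leading monomial (Section~\ref{subsec:local}). These combine into a minimum principle, which compares the corner sums with an explicit quadratic function (Section~\ref{subsec:minimum}).

\subsection{Corner sums and leading monomials}\label{subsec:setup}

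Let $V$ and $W$ have bases $\bv_1,\dots,\bv_n$ and $\bw_1,\dots,\bw_n$. We treat three types together:
\[
\begin{array}{c|c|c|c|c}
\text{type}&E&y_{ij}&G&\sigma\\\hline
\text{(G)}&V\oo W&\bv_i\oo\bw_j&\GL(V)\times\GL(W)&0\\
\text{(S)}&\Sym^2V&\bv_i\bv_j&\GL(V)&1\\
\text{(A)}&\bigwedge^2V&\bv_i\wedge\bv_j&\GL(V)&-1
\end{array}
\]
In type (S) we assume $p>2$. Let $T=\Sym(E)/\langle y_{ij}^p\rangle$. A \defi{highest weight vector} in $T$ is a nonzero weight vector fixed by the upper unitriangular matrices of $G$.

The \defi{exponent matrix} $a=(a_{ij})$ of a monomial records the exponents of the variables. In types (S) and (A) it is a symmetric matrix. Its diagonal entry $a_{ii}$ is \emph{twice} the exponent of $y_{ii}$ in type (S), and is zero in type (A). Thus the row and column sums of $a$ give the weight of the monomial. The \defi{corner sums} are
\[h(i,j)=\sum_{i'\leq i,\ j'\leq j}a_{i'j'},\qquad0\leq i,j\leq n.\]
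For a monomial in $T$, the largest possible value of $h(i,j)$ is $\kappa(i+\sigma)j$, where we take $i\geq j$ in types (S) and (A).

List the pairs $(i,j)$ in order of decreasing $i+j$, breaking ties arbitrarily. In types (S) and (A), move the pairs $(i,i)$ to the end of the list. We order monomials by comparing the resulting sequences of corner sums lexicographically. This order is total and compatible with multiplication. The \defi{leading monomial} of an element is its largest monomial.

Now identify $S=\kk[x_{ij}]$ with $\Sym(E^\vee)$, and order its monomials in the same way. Differentiation gives a $G$-equivariant perfect pairing between $T_d$ and $(S/\m^{[p]})_d$. Two monomials pair nontrivially exactly when they have the same exponent matrix. For a $G$-stable ideal $I\subset S$, the graded dual of $S/(I+\m^{[p]})$ is therefore a subrepresentation $I^\perp\subset T$.

\begin{lemma}\label{lem:pairing}
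Let $\psi\in T$ and $g\in S$ be homogeneous. If the smallest monomial of $g$, written in the variables $y_{ij}$, divides the leading monomial of $\psi$, then $\psi$ pairs nontrivially with a monomial multiple of $g$.
\end{lemma}

\begin{proof}
Multiply $g$ by the quotient of the two monomials. The smallest monomial of the product is the largest monomial of $\psi$, so it is the only one they share.
\end{proof}

Among the permutation matrices of a given size, the antidiagonal one minimizes all corner sums at once. Hence \emph{the smallest monomial of a leading principal minor, or of a leading principal Pfaffian, is its antidiagonal term}.

\begin{theorem}\label{thm:corner}
Let $\psi\in T$ be a highest weight vector, and let $h$ be the corner sum function of its leading monomial. Let $k\geq0$ be an integer, odd in type {\upshape(S)} and even in type {\upshape(A)}. Let $\eta\in[0,2\kappa]$ and $\tau=(k+1)\kappa-\eta$. Assume that
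\[h(n,n)\geq\tau n\ \text{ in types {\upshape(G)}, {\upshape(S)}},\qquad h(n,n-1)\geq\tau(n-1)\ \text{ in type {\upshape(A)}}.\]
Then
\[h(i,j)\geq\kappa(i+\sigma)j-\eta\qquad\text{whenever }i+\sigma+j=k+2,\]
where $1\leq i,j\leq n$, and $i\geq j$ in types {\upshape(S)} and {\upshape(A)}.
\end{theorem}

\subsection{Local inequalities}\label{subsec:local}

We first treat the three variables that meet the diagonal in type (S).

\begin{lemma}\label{lem:block}
Let $p>2$, and let $\SL_2$ act on $\kk[u,v,w]/\langle u^p,v^p,w^p\rangle$ with $u=\bv_1^2$, $v=\bv_1\bv_2$, $w=\bv_2^2$. Let $0\leq\alpha,\beta,\gamma\leq\kappa$ and
\[b=\sum_{l\geq0}c_l\,u^{\alpha-l}v^{\beta+2l}w^{\gamma-l},\qquad c_0\neq0.\]
Then $\varepsilon(b)+\varphi(b)\geq2\min(\beta,\,2\kappa-\alpha-\gamma)$.
\end{lemma}

\begin{proof}
Applying $\dot s$ if necessary, we may assume $\mu=\alpha-\gamma\geq0$. By Lemma~\ref{lem:sl2} we have $\varepsilon(b)+\varphi(b)=2\varepsilon(b)+2\mu$. So we must prove
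\[\varepsilon(b)\geq t:=\min\big(\beta-\mu,\ 2(\kappa-\alpha)\big).\]
We may assume $t>0$. Since $t<p$, it is enough to show $e^tb\neq0$, where $e=e^{(1)}$ is the derivation with $e(u)=0$, $e(v)=u$ and $e(w)=2v$. Note that $e$ kills $\Delta=uw-v^2$.

Let $L=\min(\gamma,\lfloor(\kappa-\beta)/2\rfloor)$. Substituting $uw=\Delta+v^2$ and using $v^p=0$, we write $b=\sum_{l=0}^Lc_l'u^\mu v^{\beta+2l}\Delta^{\gamma-l}$ with $c'_0=c_0$. Since $t\leq\beta<p$, we get
\[e^tb=\sum_{l=0}^Lc_l''\,u^{\mu+t}v^{\beta-t+2l}\Delta^{\gamma-l}=\sum_{j=0}^\gamma Q_j\,u^{\alpha+t-j}v^{\beta-t+2j}w^{\gamma-j},\]
where $c_0''\neq0$ and the $Q_j$ are defined by
\[Q(\xi)=\sum_{l=0}^Lc_l''(\xi-1)^{\gamma-l}=\sum_{j=0}^\gamma Q_j\xi^{\gamma-j}.\]
The polynomial $Q$ is nonzero, has degree less than $p$, and vanishes to order at least $\gamma-L$ at $\xi=1$. Applying powers of $\xi\,d/d\xi$ and using a Vandermonde determinant, we see that $Q$ has at least $\gamma-L+1$ nonzero coefficients. So at most $L$ of $Q_0,\dots,Q_\gamma$ vanish.

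Put $j_0=\max(0,\alpha+t-\kappa)$. From $t\leq2(\kappa-\alpha)$ we get $2j_0\leq t$. From $t\leq\beta-\mu$ we get $j_0\leq\max(0,\gamma-(\kappa-\beta))$, so $j_0+L\leq\gamma$. For each of the $L+1$ indices $j_0\leq j\leq j_0+L$ we therefore have $j\leq\gamma$, $\alpha+t-j\leq\kappa$ and $\beta-t+2j\leq\kappa$. The corresponding monomials are nonzero in the truncated ring, and one of them has $Q_j\neq0$. Hence $e^tb\neq0$.
\end{proof}

From now on $a$ is the exponent matrix of the leading monomial of a highest weight vector $\psi$. For $1\leq i<n$ put
\[D_i(j)=\sum_{l\leq j}(a_{il}-a_{i+1,l})=2h(i,j)-h(i-1,j)-h(i+1,j).\]
The next lemma is an analogue of the tensor product rule for crystals.

\begin{lemma}\label{lem:ballot}
\begin{enumerate}
\item For every $j$, excluding $j=i,i+1$ in types {\upshape(S)} and {\upshape(A)}, we have
\[D_i(j)\geq\min(a_{ij},\,\kappa-a_{i+1,j}),\qquad D_i(j-1)\geq\min(a_{i+1,j},\,\kappa-a_{ij}).\]
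The same inequalities hold for the transpose of $a$.
\item In type {\upshape(S)}, let $\alpha,\beta,\gamma$ be the exponents of $y_{ii},y_{i,i+1},y_{i+1,i+1}$. Then
\[D_i(i-1)+D_i(i+1)\geq2\min(\beta,\,2\kappa-\alpha-\gamma).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\SL_2$ act on the span of $\bv_i,\bv_{i+1}$. Then $T=C_0\oo C_1\oo\dots\oo C_m$, where $C_0$ is generated by the variables not involving $\bv_i$ or $\bv_{i+1}$. The factors $C_1,\dots,C_m$ are generated by the pairs $y_{ij},y_{i+1,j}$, in order of increasing $j$. In types (S) and (A), the pairs with $j=i,i+1$ are merged into one factor, generated by $y_{ii},y_{i,i+1},y_{i+1,i+1}$ or by $y_{i,i+1}$ respectively. Let $d_l$ be the $\SL_2$-weight of the part of the leading monomial in $C_1\oo\dots\oo C_l$, with $d_0=0$. The $d_l$ are the successive values of $D_i(j)$, omitting $j=i$ in types (S) and (A).

Let $\psi_m$ be the sum of the terms of $\psi$ that agree with the leading monomial in $C_0$, and have the same degree as it in every other factor. This is again $u^+$-invariant. Its monomials have the same corner sums away from row $i$, and from column $i$ in types (S) and (A). Hence our order compares them by the lexicographic order on their partial weights, read from $l=m-1$ down to $l=1$. In type (S), remaining ties are broken by the exponent of $y_{ii}$.

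Let $\psi_l$ be the sum of the terms of $\psi_m$ whose partial weights at $l,\dots,m$ are $d_l,\dots,d_m$. By the description of the order, $\psi_{l-1}$ is the component of $\psi_l$ of largest weight in $C_1\oo\dots\oo C_{l-1}$, and so of smallest weight in $C_l$. By descending induction, $\psi_l$ is $u^+$-invariant for the action on $C_1\oo\dots\oo C_l$ alone. By Lemma~\ref{lem:sl2} it is killed by $f^{(t)}$, for this action, whenever $t>d_l$. Take the component of this identity that has weight $d_{l-1}$ in $C_1\oo\dots\oo C_{l-1}$. It says that $f^{(t)}$, acting on $C_l$ alone, kills $\psi_{l-1}$. It then kills the component $\psi_0$ as well.

The weight spaces in a graded piece of $C_l$ have dimension at most one, except for the factor with three variables. So $\psi_0$ is a pure tensor $b_0\oo\dots\oo b_m$. We have shown $\varphi(b_l)\leq d_l$, and Lemma~\ref{lem:sl2} gives $\varepsilon(b_l)\leq d_{l-1}$. If $b_l$ is a nonzero multiple of $y_{ij}^{a_{ij}}y_{i+1,j}^{a_{i+1,j}}$, then differentiating gives
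\[\varphi(b_l)\geq\min(a_{ij},\kappa-a_{i+1,j}),\qquad\varepsilon(b_l)\geq\min(a_{i+1,j},\kappa-a_{ij}).\]
This proves (1); for the transpose in type (G), use $\GL(W)$. For the factor with three variables, the rule for breaking ties shows that $b_l$ has the form considered in Lemma~\ref{lem:block}. This proves (2).
\end{proof}

\subsection{The minimum principle}\label{subsec:minimum}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $\omega(t)=\frac14t\big(\kappa(t-2)+2\eta\big)$. Then $\omega(2)=\eta$, and $\omega(t)\geq0$ for every even integer $t$ because $0\leq\eta\leq2\kappa$. Define
\begin{equation}\label{eq:barrier}
\Psi(i,j)=\kappa(i+\sigma)j-\omega(i+\sigma+j-k)=\tau j-\omega(i+\sigma-j-k).
\end{equation}
Let $\Lambda$ be the set of pairs $0\leq i,j\leq n$ with $i+\sigma+j\equiv k\pmod2$, and with $i\geq j$ in types (S) and (A). On $\Lambda$, the difference $i-j$ is even in type (S) and odd in type (A). We prove that $g=h-\Psi$ is nonnegative on $\Lambda$, which implies the theorem.

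On $\Lambda$ we have $\Psi(i,j)\leq\tau j$, and in type (G) also $\Psi(i,j)\leq\tau i$ by symmetry. The weight of $\psi$ is dominant, so $h(n,j)$ is concave in $j$. The hypothesis then gives $h(n,j)\geq\tau j$ for $(n,j)\in\Lambda$, and likewise $h(i,n)\geq\tau i$ in type (G). Thus $g\geq0$ at all points of $\Lambda$ having a coordinate equal to $0$ or $n$.

We claim that at each other point $(i,j)\in\Lambda$ at least one of the following holds:
\begin{align}
2g(i,j)&\geq g(i-1,j-1)+g(i+1,j+1),\label{eq:diag}\\
2g(i,j)&\geq g(i-1,j+1)+g(i+1,j-1).\label{eq:anti}
\end{align}
In types (S) and (A) with $i-j\leq1$, we replace \eqref{eq:anti} by
\begin{equation}\label{eq:edge}
g(i,j)\geq g(i+1,j-1).
\end{equation}
The claim finishes the proof. Indeed, among the points where $g$ is minimal, choose one with $i$ largest. None of the three inequalities can hold there, so it is a boundary point, and the minimum is nonnegative.

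To prove the claim, put
\begin{gather*}
x=a_{ij},\qquad y=a_{i+1,j+1},\qquad s=\kappa-a_{i,j+1},\qquad t=\kappa-a_{i+1,j},\\
D=D_i(j),\qquad D'=2h(i,j)-h(i,j-1)-h(i,j+1).
\end{gather*}
The definition of $h$ gives
\begin{equation}\label{eq:second}
\begin{aligned}
2h(i,j)-h(i-1,j-1)-h(i+1,j+1)&=D+D'-x-y,\\
2h(i,j)-h(i-1,j+1)-h(i+1,j-1)&=D+D'-s-t+2\kappa.
\end{aligned}
\end{equation}
By \eqref{eq:barrier}, the same two expressions for $\Psi$ equal $0$ and $2\kappa$, and
\[\Psi(i,j)-\Psi(i+1,j-1)=\kappa(i+\sigma-j+1).\]

\emph{Type {\upshape(G)}, or $i-j\geq2$.} We need $D+D'\geq\min(x+y,s+t)$. Lemma~\ref{lem:ballot}(1) gives
\[D\geq\min(x,t),\quad D\geq\min(y,s),\quad D'\geq\min(x,s),\quad D'\geq\min(y,t).\]
Exchanging $x$ with $y$, or $s$ with $t$, only exchanges the roles of $D$ and $D'$. So we may assume $x\geq y$ and $s\geq t$. If $x\geq s$, then $D\geq t$ and $D'\geq s$. If $x<s$, then $D\geq y$ and $D'\geq x$.

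\emph{Type {\upshape(A)} and $i=j+1$.} Lemma~\ref{lem:ballot}(1) still gives $D\geq\min(x,t)$ and $D'\geq\min(y,t)$. So either $D+D'\geq x+y$, which is \eqref{eq:diag}, or $D+D'\geq t$. Here $s=\kappa$ and $h(i-1,j+1)=h(i,j)$. In the second case, \eqref{eq:second} therefore gives $h(i,j)-h(i+1,j-1)\geq\kappa$, which is \eqref{eq:edge}.

\emph{Type {\upshape(S)} and $i=j$.} Let $\alpha,\beta,\gamma$ be as in Lemma~\ref{lem:ballot}(2), and let $\Sigma=D_i(i-1)+D_i(i+1)$. Using $D_i(i+1)=D_i(i-1)+2\alpha-2\gamma$ and the symmetry of $a$, we find
\begin{align*}
2h(i,i)-h(i-1,i-1)-h(i+1,i+1)&=\Sigma-2\beta,\\
h(i,i)-h(i+1,i-1)&=\Sigma/2+\alpha+\gamma.
\end{align*}
By Lemma~\ref{lem:ballot}(2), either the first quantity is at least $0$ or the second is at least $2\kappa$. These are \eqref{eq:diag} and \eqref{eq:edge}.
\end{proof}

\section{Generic determinantal rings}\label{sec:generic}

We now deduce case (1) of the Main Theorem. Here and below, $I_t$ denotes the ideal of minors of size $t$.

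\begin{theorem}\label{thm:generic}
Let $X$ be a generic $m\times n$ matrix, $m\geq n>r\geq1$, and let $R=S/I_{r+1}$. Then $v_R(q)=mr(q-1)$, and so $c(R)=mr$.
\end{theorem}

\begin{proof}
Setting all but $r$ columns to zero maps $R$ onto a polynomial ring in $mr$ variables. Hence $v_R(q)\geq mr(q-1)$.

The ring $R$ is a quotient of the corresponding ring for $m\times m$ matrices. For the upper bound we may thus assume $m=n$, and by Lemma~\ref{lem:iterate} we may assume $q=p$. Suppose that $(R/\m^{[p]})_d\neq0$ for some $d>nr\kappa$, and choose a highest weight vector $\psi\in I_{r+1}^\perp$ of degree $d$. Theorem~\ref{thm:corner} applies with $k=r$ and $\tau=\min(d/n,(r+1)\kappa)$, so that $0\leq\eta<\kappa$. It gives $h(i,j)>\kappa(ij-1)$ for $i+j=r+2$. All entries of the exponent matrix are at most $\kappa$, so
\[a_{1,r+1}>0,\quad a_{2,r}>0,\quad\dots,\quad a_{r+1,1}>0.\]
By Lemma~\ref{lem:pairing}, $\psi$ pairs nontrivially with a multiple of the leading principal minor of size $r+1$. This contradicts $\psi\in I_{r+1}^\perp$.
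\end{proof}

\section{Generic symmetric determinantal rings}\label{sec:symm}

In this section $X$ is a generic symmetric $n\times n$ matrix, $n>r\geq1$, and $R=S/I_{r+1}$. We write $\Delta_j$ for the leading principal minor of size $j$. Case (2) of the Main Theorem is a restatement of the following result.

\begin{theorem}\label{thm:symm}
We have
\[r(n+1)(q-1)\leq2v_R(q)\leq r(n+1)(q-1)+r.\]
The first inequality is an equality if $p>2$. The second is an equality if $p=2$ and $n-r$ is odd.
\end{theorem}

The lower bounds are proved in Section~\ref{subsec:lower}. The upper bounds are proved in Section~\ref{subsec:two} for $p=2$, and in Section~\ref{subsec:odd} for $p>2$.

\subsection{The lower bound}\label{subsec:lower}

We use the Cartier operator \cite[Section~1.3]{BK}. The divisor $\mathcal D$ below is the familiar generator of the class group of $R$ (see \cite{CSV}). We include the computation, which is valid in every characteristic.

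The matrices of rank less than $r$ have codimension $n-r+1\geq2$ in $\operatorname{Spec}R$. Those of rank $r$ form a smooth fiber bundle over the Grassmannian: they can be written as $YMY^{\mathsf T}$, with $Y$ an $n\times r$ matrix of rank $r$ and $M$ an invertible symmetric matrix. Put $\Delta=\Delta_r$. Then $\Delta=\pi^2\det M$, where $\pi$ is the top minor of $Y$. So $\operatorname{div}\Delta=2\mathcal D$ for a prime divisor $\mathcal D$. Let $\ord$ be its valuation and $\mathfrak p$ its prime ideal. Since $\Delta$ vanishes on the matrices of rank less than $r$, we have $\mathfrak p\subset I_r$. Thus $\Delta\notin\m\mathfrak p$, for degree reasons.

Where $\Delta\neq0$ we normalize $Y=\binom{1}{Y'}$. The $N=nr-\binom r2$ variables $x_{ij}$ with $j\leq\min(i,r)$ are the entries of $M$ and $Y'M$. They are coordinates on this open set, with volume form $dx=\pm(\det M)^{n-r}dM\,dY'$. On passing to another standard chart of the Grassmannian, $\det M$ acquires a factor $\pi^2$, and $dM\,dY'$ acquires a factor $\pm\pi^{r+1-n}$. Hence
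\[\operatorname{div}(dx)=(n-r+1)\mathcal D.\]

Let $C$ be the Cartier operator, and define $\Phi$ on $R[\Delta^{-1}]$ by $C^s(f\,dx)=\Phi(f)\,dx$. It is additive and satisfies $\Phi(g^qf)=g\Phi(f)$. It sends $\prod x_{ij}^{q-1}$, the product over the $N$ coordinates, to $1$, and it kills the other monomials in the coordinates with exponents less than $q$. Since $C$ preserves regular forms on a smooth variety,
\begin{equation}\label{eq:cartier}
\ord f\geq ql+(q-1)(n-r+1)\quad\Longrightarrow\quad\ord\Phi(f)\geq l.
\end{equation}

For $0\leq t<n$, take the minor with rows $t+1,\dots,t+k$ and columns $1,\dots,k$, where $k=\min(r,n-t)$. Let $\Gamma$ be the product of these minors. For the lexicographic order with $x_{11}>x_{21}>\dots>x_{n1}>x_{22}>\cdots$, each has its diagonal as initial term. So the initial term of $\Gamma$ is the product of the $N$ coordinates, and $\Phi(\Gamma^{q-1})=1$. The $n-r+1$ factors of size $r$ vanish on $\mathcal D$, and one of them is $\Delta$, so $\ord\Gamma\geq n-r+2$. By \eqref{eq:cartier} and normality, $f\mapsto\Phi(\Gamma^{q-1}f)$ maps $R$ to $R$. In particular, $R$ is $F$-split.

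Choose $\theta\in\{0,1\}$ and an integer $e$ with $2e=q+(q-1)(n-r+1)+\theta$. By \eqref{eq:cartier}, the map $\Theta(f)=\Phi(\Delta^ef)$ sends $R$ into $\mathfrak p$, and therefore sends $\m^{[q]}$ into $\m\mathfrak p$. The element $f_0=\Delta^{q-e}\Gamma^{q-1}$ has $\ord f_0\geq0$, so it lies in $R$. Since $\Theta(f_0)=\Delta$, it does not lie in $\m^{[q]}$. Hence
\[2v_R(q)\geq2r(q-e)+2N(q-1)=r(n+1)(q-1)+r(1-\theta).\]
Finally, $\theta=0$ exactly when $p=2$ and $n-r$ is odd. This gives the lower bounds in Theorem~\ref{thm:symm}.

\subsection{The upper bound in characteristic $p=2$}\label{subsec:two}

A symmetric matrix over $\kk$ can be written uniquely as $X=B+\ell\ell^{\mathsf T}$, with $B=(b_{ij})$ skew-symmetric and $\ell_i^2=x_{ii}$. Put
\[\widehat B=\begin{pmatrix}B&\ell\\\ell^{\mathsf T}&0\end{pmatrix},\qquad\text{which is row equivalent to}\quad\begin{pmatrix}X&\ell\\\ell^{\mathsf T}&0\end{pmatrix}.\]
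The identity $v^{\mathsf T}Xv=(\ell^{\mathsf T}v)^2$ shows that $\ell$ lies in the column space of $X$. Therefore
\[\rank X-1\leq\rank B\leq\rank X\leq\rank\widehat B\leq\rank X+1.\]
The ranks of $B$ and $\widehat B$ are even. So the condition $\rank X\leq r$ is equivalent to $\rank B\leq r-1$ when $r$ is odd, and to $\rank\widehat B\leq r$ when $r$ is even.

Let $R'$ be the quotient of $\kk[b_{ij},\ell_i]$ by the Pfaffians of size $r+1$ of $B$ if $r$ is odd, and by the Pfaffians of size $r+2$ of $\widehat B$ if $r$ is even. Grade it by $\deg\ell_i=1$ and $\deg b_{ij}=2$, and let $\mathfrak n$ be its maximal homogeneous ideal. Both $R$ and $R'$ are reduced, so $x_{ij}\mapsto b_{ij}+\ell_i\ell_j$ defines an inclusion $R\subset R'$ that doubles degrees. The square of every element of $R'$ lies in $R$.

In $R'/\m R'$ we have $\ell_i^2=0$ and $b_{ij}=\ell_i\ell_j$. A Pfaffian has an odd number of terms, so the relations of $R'$ kill every product of $r+1$ distinct $\ell_i$. Thus $R'$ is generated over $R$ in degrees $\leq r$.

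Next, $R'/\mathfrak n^{[2]}$ vanishes in degrees $>nr$. For odd $r$ this follows from Theorem~\ref{thm:pfaff}(1): the variables $b_{ij}$ contribute at most $n(r-1)$ to the degree, and the variables $\ell_i$ at most $n$. For even $r$, the degree of a monomial is the sum of the first $n$ row sums of its exponent matrix, which has size $n+1$. So the bound is Theorem~\ref{thm:pfaff}(2).

By Lemma~\ref{lem:iterate}, $R'$ is generated over $(R')^q$ in degrees $\leq nr(q-1)$. Hence it is generated over $R^q$ in degrees $\leq nr(q-1)+qr$. If $f\in R_d$ and $2d$ exceeds this number, then $f\in\m^{[q]}R'$, and so $f^2\in\m^{[2q]}$ in $R$. Since $R$ is $F$-split, $f\in\m^{[q]}$. We conclude that
\[2v_R(q)\leq nr(q-1)+qr=r(n+1)(q-1)+r.\]

\subsection{The upper bound in characteristic $p>2$}\label{subsec:odd}

By Lemma~\ref{lem:iterate}, it suffices to prove $2v_R(p)\leq r(n+1)\kappa$. Put
\[\delta=(\Delta_1\Delta_2\cdots\Delta_{r-1})^{\kappa/2}.\]
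The result follows at once from the next two propositions.

\begin{proposition}\label{prop:detect}
If $(R/\m^{[p]})_d\neq0$ and $2d\geq rn\kappa$, then $(\delta R)_d\not\subset\m^{[p]}$.
\end{proposition}

\begin{proposition}\label{prop:kill}
If $2d>r(n+1)\kappa$, then $(\delta R)_d\subset\m^{[p]}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
We may assume $r\geq2$. Choose a highest weight vector $\psi\in I_{r+1}^\perp$ of degree $d$, so that $h(n,n)=2d\geq rn\kappa$. The smallest monomial of $\delta$ has an exponent matrix with entries $\kappa$ for $i+j\leq r$, and $0$ elsewhere. By Lemma~\ref{lem:pairing}, it is enough to show that $a_{ij}$ takes its largest possible value whenever $i+j\leq r$.

For even $r$, this is Theorem~\ref{thm:corner} with $k=r-1$ and $\eta=0$. For odd $r$, the theorem with $k=r-2$ and $\eta=0$ handles the entries with $i+j\leq r-1$. The theorem with $k=r$ and $\eta=\kappa$ gives
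\begin{equation}\label{eq:deficit}
h(i+1,j)\geq\kappa(i+2)j-\kappa\qquad\text{for }i+j=r,\ i>j\geq1.
\end{equation}
We show that $a_{ij}=\kappa$ for these pairs, by induction on $j$. The entries of rows $i$ and $i+1$ in columns less than $j$ all equal $\kappa$, so $D_i(j-1)=0$. If $a_{ij}<\kappa$, then Lemma~\ref{lem:ballot}(1) forces $a_{i+1,j}=0$. But then $h(i+1,j)$ falls short of its largest possible value by more than $\kappa$, contradicting \eqref{eq:deficit}.
\end{proof}

For Proposition~\ref{prop:kill} we use the notation of Sections~\ref{subsec:good} and \ref{subsec:orth}. Let $F=\kk^n$ and $A=\Sym(F\oo U)$. The fundamental theorems for the orthogonal group \cite{DCP} identify $R$ with $A^\OO$, in such a way that $R_d=(A_{2d})^\OO$. We first bound the generators of some modules of covariants.

\begin{lemma}\label{lem:covariants}
The $R$-module $(\nabla_\OO(\lambda)\oo A)^\OO$ is generated in $A$-degrees $\leq|\lambda|$.
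\end{lemma}

\begin{proof}
It is a quotient of $(\nabla(\lambda)\oo A)^\OO$, because $\nabla(\lambda)\to\nabla_\OO(\lambda)$ has a good kernel. Let $F'=\kk^r$, and let $\widetilde R=\widetilde S/\widetilde I_{r+1}$ be the ring $\Sym((F\oplus F')\oo U)^\OO$, where
\[\widetilde S=\Sym(\Sym^2(F\oplus F'))=S\oo\Sym(F\oo F')\oo\Sym(\Sym^2F').\]
Then $(\nabla(\lambda)\oo A)^\OO$ is the space of $\GL(F')$-highest weight vectors of weight $\lambda$ in $\widetilde R$. The ideal $\widetilde I_{r+1}$ is good for $\GL(F\oplus F')$ by \cite{Bof}, and hence for $\GL(F')$. So these vectors lift to highest weight vectors in $\widetilde S$. As an $S$-module, the latter are generated by vectors in $\Sym(F\oo F')\oo\Sym(\Sym^2F')$ of degree $|\lambda|$ in $F'$. Such vectors have degree at most $|\lambda|$ in $F$.
\end{proof}

Let $\ol A$ be the quotient of $A$ by the $p$-th powers of its variables. Its top degree is $nr\kappa$. Let $H_1$ be the Frobenius kernel of $H$, and define $\OO$-modules $Y_t$ by
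\[Y_t^{(1)}=(\St\oo\ol A_t)^{H_1}.\]
For every $\OO$-module $Z$ we then have
\begin{equation}\label{eq:untwist}
(\St\oo\ol A_t\oo Z^{(1)})^\OO=(Y_t\oo Z)^\OO.
\end{equation}

\begin{lemma}\label{lem:goodY}
If $Z$ is a good $H$-module, then so is $\St\oo\ol A_t\oo Z^{(1)}$. Moreover, $Y_t$ is good.
\end{lemma}

\begin{proof}
Resolving $Z$ by tilting modules and passing to summands, we may assume that $Z$ is a tensor product of exterior powers of $U$. The Koszul complex resolves $\ol A_t$ by the modules $A_{t-ip}\oo(\bigwedge^i(F\oo U))^{(1)}$. After tensoring with $\St\oo Z^{(1)}$, these become good $\GL(U)$-modules by \eqref{eq:St}. This proves the first statement.

For the second, take $Z$ to be a dual Weyl module of $H$. By inflation, $H^1(H,Y_t\oo Z)$ injects into $H^1(H,\St\oo\ol A_t\oo Z^{(1)})=0$.
\end{proof}

\begin{lemma}\label{lem:weightsY}
If $\nabla_\OO(\lambda)$ occurs in a good filtration of $Y_t$, then $t+p|\lambda|\leq r(n+1)\kappa$.
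\end{lemma}

\begin{proof}
Let $b=nr\kappa-t$, and let $\chi$ be the character of $\ol A_t$. The module $\ol A_t$ is dual to $\ol A_b$ up to the character $\det^{n\kappa}$, which is trivial on $\OO$. So all $\mathbb T_\ell$-weights of $\chi$ have norm at most $b$. By \eqref{eq:invariants}, \eqref{eq:untwist} and Lemma~\ref{lem:goodY}, for each irreducible character $\phi$ of $\OO_r(\mathbb R)$ we have
\begin{equation}\label{eq:charY}
\int\chi_{Y_t}(g)\phi(g)\,dg=\int\chi_\St(g)\chi(g)\phi(g^p)\,dg.
\end{equation}

Fix a connected component of $\OO_r(\mathbb R)$. Its elements have eigenvalues $z_1^{\pm1},\dots,z_m^{\pm1}$, together with a set $\mathcal E\subset\{\pm1\}$ of eigenvalues that depends only on the component. By Weyl's integration formula \cite[Chapter~VII]{Wey}, the density of $z$ on the compact torus is proportional to
\[J(z)=\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})^2\prod_i\prod_{\xi\in\mathcal E}\big(2-\xi(z_i+z_i^{-1})\big).\]
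Up to a constant, $J(z)\prod_i(z_i-z_i^{-1})$ is the Vandermonde determinant of all $r$ eigenvalues. Also, $\chi_\St(g)$ is the Vandermonde determinant for $g^p$ divided by that for $g$. Therefore
\[\chi_\St(g)J(z)=J(z^p)\prod_i[z_i],\qquad\text{where }[z]=\frac{z^p-z^{-p}}{z-z^{-1}}=z^\kappa+z^{\kappa-2}+\dots+z^{-\kappa}.\]
Substituting this in \eqref{eq:charY}, and using that the irreducible characters are complete, we obtain on each component
\begin{equation}\label{eq:average}
\chi_{Y_t}(z^p)=p^{-m}\sum_{\zeta_1^p=\dots=\zeta_m^p=1}\chi(\zeta_1z_1,\dots,\zeta_mz_m)\prod_i[\zeta_iz_i].
\end{equation}

We evaluate this on $\mathbb T_\ell$, where $z_i=\pm1$ for $i>\ell$. We have $[\pm1]=p$, and $[\pm\zeta]=0$ for a $p$-th root of unity $\zeta\neq1$. So the average in \eqref{eq:average} involves only the first $\ell$ coordinates. It follows that if $(\nu,\theta)$ is a $\mathbb T_\ell$-weight of $Y_t$, then $\chi$ has a weight $(\gamma,\theta)$ with $|p\nu_i-\gamma_i|\leq\kappa$ for all $i$. Hence
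\[p\Big(\sum|\nu_i|+\sum\theta_i\Big)\leq\sum|\gamma_i|+\sum\theta_i+\kappa\Big(\ell+\sum\theta_i\Big)\leq b+r\kappa.\]
Since $\nabla_\OO(\lambda)$ has a weight of norm $|\lambda|$, we get $p|\lambda|\leq b+r\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
Consider the $R$-module $\mathcal M=\Hom_\OO(\St,A)$, graded by the degree in $A$. Since $\kappa$ is even, \eqref{eq:St} gives $\mathcal M\simeq(\St\oo A)^\OO$.

Filter $A$ by the $A^p$-submodules generated by the elements of degree at most $t$, for $0\leq t\leq nr\kappa$. The successive quotients are $\ol A_t\oo A^{(1)}$. After tensoring with $\St$ they are good, by Lemma~\ref{lem:goodY}, so taking invariants preserves exactness. By \eqref{eq:untwist}, $\mathcal M$ has a filtration by $R^p$-submodules with quotients $(Y_t\oo A)^\OO$. On such a quotient $x_{ij}^p$ acts as $x_{ij}$, and $A$-degree $e$ corresponds to degree $t+pe$ in $\mathcal M$. Filtering each $Y_t$ further and applying Lemmas~\ref{lem:covariants} and \ref{lem:weightsY}, we find that $\mathcal M$ is generated over $R^p$ in degrees $\leq r(n+1)\kappa$.

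The element $\delta\in A$ is a $\GL(F)$-highest weight vector of weight $\kappa\rho$. So it lies in a $\GL(U)$-submodule of $A$ isomorphic to $\St$. Let $\iota\in\mathcal M$ be the inclusion of this submodule. Since $\delta$ is $\OO$-invariant, evaluation at $\delta$ is a degree preserving $R$-linear map $\mathcal M\to A^\OO=R$, and it sends $f\iota$ to $f\delta$. If $f\delta\in R_d$ and $2d>r(n+1)\kappa$, then $f\iota\in\m^{[p]}\mathcal M$. Hence $f\delta\in\m^{[p]}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:symm}.

\section{Generic Pfaffian rings}\label{sec:pfaff}

It remains to prove case (3) of the Main Theorem, along with the refinement used in Section~\ref{subsec:two}.

\begin{theorem}\label{thm:pfaff}
Let $X$ be a generic skew-symmetric $n\times n$ matrix, $n\geq2r+2$ and $r\geq1$. Let $I$ be the ideal of Pfaffians of size $2r+2$, and let $R=S/I$.
\begin{enumerate}
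\item We have $v_R(q)=nr(q-1)$, and so $c(R)=nr$.
\item If a monomial is nonzero in $R/\m^{[p]}$, then the row sums $\alpha_1,\dots,\alpha_n$ of its exponent matrix satisfy $\alpha_1+\dots+\alpha_{n-1}\leq2r(n-1)\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The tuples $\alpha$ in question are the weights of $I^\perp\subset T$. Among those that maximize $\alpha_1+\dots+\alpha_{n-1}$, choose the lexicographically largest. A nonzero vector $\psi\in I^\perp$ of this weight is a highest weight vector, and its leading monomial has $h(n,n-1)=\alpha_1+\dots+\alpha_{n-1}$.

Suppose that this sum exceeds $2r(n-1)\kappa$. Then Theorem~\ref{thm:corner} applies in type (A) with $k=2r$ and some $\eta<\kappa$. It gives
\[h(i,j)>\kappa(i-1)j-\kappa\qquad\text{for }i+j=2r+3,\ i>j\geq1.\]
As $\kappa(i-1)j$ is the largest possible value of $h(i,j)$, we get $a_{ij}>0$ for all these pairs. By Lemma~\ref{lem:pairing}, $\psi$ pairs nontrivially with a multiple of the leading principal Pfaffian of size $2r+2$. This contradiction proves (2).

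The set of weights is stable under permutations, so (2) holds for any $n-1$ of the $\alpha_i$. Averaging gives $\alpha_1+\dots+\alpha_n\leq2nr\kappa$, that is, $v_R(p)\leq nr\kappa$. Lemma~\ref{lem:iterate} then gives $v_R(q)\leq nr(q-1)$.

For the opposite inequality we use the standard argument, as in \cite{DSNB}. The ring $R$ is Gorenstein \cite{KL}, has $a$-invariant $-nr$ \cite{BH}, and is $F$-rational \cite{Bae}, hence $F$-split. So the module of additive maps $R\to R$ that take $g^qf$ to $g$ times the image of $f$ has a single generator $\Phi$. It sends degree $d$ to degree $(d-nr(q-1))/q$, and it is surjective. Thus $\Phi(f)=1$ for some $f$ of degree $nr(q-1)$. Since $\Phi(\m^{[q]})\subset\m$, we have $f\notin\m^{[q]}$.
\end{proof}

\end{document}
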